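\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A short proof of the structure theorems\\
for the cohomology ring of the filt schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
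\maketitle

\begin{abstract}
Let $E$ be a direct sum of line bundles on a smooth complex projective curve.
Mochizuki described the cohomology ring of the quot scheme $\Quot(E,n)$ by a
filtration with a simple associated graded ring, and by symmetric polynomials in
the cohomology of the complete filt scheme. His arguments rest on a product
formula, proved by equivariant localization and a double induction.

We give short proofs of these results. The product formula is the divisor of one
rational section, and is read off from a coordinate chart for $n=2$. The other
two results do not need it. They follow from comparisons of degrees and of
dimensions.
\end{abstract}

\section{Introduction}

Fix a smooth connected projective curve $C$ over $\mathbb C$, a vector bundle $E$
of rank $r$ on $C$, and an integer $n\geq1$. The quot scheme $\Quot(E,n)$
parametrizes the subsheaves of $E$ of colength $n$. The complete filt scheme
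$\Filt(E,n)$ parametrizes the chains
\[
 E=K_0\supset K_1\supset\cdots\supset K_n,\qquad K_{i-1}/K_i\simeq\mathbb C_{x_i}.
\]
Keeping only $K_n$ gives $\Psi:\Filt(E,n)\to\Quot(E,n)$, and keeping only the
points $x_i$ gives $p=(p_1,\dots,p_n):\Filt(E,n)\to C^n$. The lines
$K_{i-1}/K_i$ form a line bundle $\cL_i$. We put $\omega_i=c_1(\cL_i)$.

Suppose that $E=L_0\oplus\cdots\oplus L_{r-1}$ is a sum of line bundles. The
Bia{\l}ynicki-Birula strata then give classes $\xi(v)$ on the filt scheme and
$\xi^Q(u;a)$ on the quot scheme, and the codimension of the strata gives a
filtration $F$ on both cohomology rings (Subsection \ref{ss:strata}). The main
results of Mochizuki \cite{M} are the following.
\begin{itemize}
\item[(A)] The product formula \cite[Theorem 3.1]{M}. In equivariant cohomology,
\[
 \xi(v+e_n)=\bigl(\omega_n-p_n^*c_1(L_{v_n})-t_{v_n}\bigr)\,\xi(v)
 +\sum_{k<n,\ v_k\leq v_n}\Delta_{kn}\,\xi(\tau_{kn}v).
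\]
\item[(B)] The graded ring \cite[\S4.2]{M}. The filtrations are multiplicative,
and
\[
 \Gr H^*(\Quot(E,n))\simeq
 \Bigl(H^*(C^n)[\omega_1,\dots,\omega_n]/(\omega_1^r,\dots,\omega_n^r)\Bigr)^{\Sn}.
\]
\item[(C)] The ring itself \cite[Theorem 4.2]{M}. In the limit $r\to\infty$,
\[
 \Psi^*H^*(\Quot(\infty,n))=H^*(C^n)[\omega_1,\dots,\omega_n]^{\Sn}.
\]
\end{itemize}
In \cite{M}, (A) is proved by estimating the restrictions of the $\xi(v)$ to the
fixed components, in an induction on two interlocking statements. Then (B) is
deduced from (A), generators of the ring are deduced from (B), and (C) is deduced
from the generators and (A).

We prove the three results independently of each other. For (A), we write down
the obvious rational section of $\cL_n\otimes p_n^*L_{v_n}^{-1}$ on the closure
of a stratum. Its divisor only involves the collision of two points, where the
closure has explicit equations (Theorem \ref{thm:product}). For (B), we observe
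that $F_h$ is the $H^*(C^n)$-submodule generated by the classes of degree at most
$2h$. Hence it is multiplicative, and leading terms can be computed on one fibre
$(\PP^{r-1})^n$ of $p$ (Proposition \ref{prop:gr} and Theorem \ref{thm:gr}). For
(C), one Chern character shows that all symmetric polynomials come from the quot
scheme, and a dimension count shows that nothing else does
(Theorem \ref{thm:sym}).

The proof of (A) gives the product with every $\omega_i$, and the proof of (C)
works for every $E$ of finite rank. The generators and relations of \cite{M}
follow (Corollary \ref{cor:gen}), as do the versions for partial filt schemes
(Subsection \ref{ss:general}). We do not repeat two applications made in
\cite{M}: the explicit sum obtained by iterating (A) in \S4.4, and the limit
$n\to\infty$ in \S5. No result of \cite{M} is used below.

Let us mention related work. Statement (C) is the counterpart of the description
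of the cohomology of the stack of torsion sheaves, which comes from Laumon's
small map \cite{La,He}; see also \cite{MM}. Marian and Negu\c t \cite{MN} record
a proof of tautological generation through the class of the diagonal, and
construct a basis by Yangian operators. Kaushik \cite{Ka} extends this to partial
filt schemes. Jindal and Lim \cite{JL} determine the relations through the
cohomological Hall algebra, and use the filtration by degree in the $\omega_i$.
Lim and Oprea \cite{LO} identify that filtration with the perverse filtration.
We know of no earlier proof of (A) besides the original one.

Several ideas below are borrowed. Computing a product as the divisor of a section
on the closure of a cell is Chevalley's method for Schubert varieties \cite{Ch}.
Discarding the locus of colliding points by a dimension count is familiar from
Springer theory. The fixed point count for quot schemes is in Bifet \cite{Bi}.
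Power sums and the Chern classes of the universal quotient already appear in
\cite[\S\S4.2--4.3]{M}; for (C), our contribution is only to combine them with
that count, which makes (A) and (B) unnecessary.

\section{Preliminary}

\subsection{Notation}

Cohomology has rational coefficients. We often omit the pull back by $p$.
\begin{itemize}
\item For $v\in\mathbb Z_{\geq0}^n$, we put $|v|=\sum v_i$ and
$\omega^v=\prod\omega_i^{v_i}$. The standard basis of $\mathbb Z^n$ is
$e_1,\dots,e_n$.
\item We put $V=\{0,\dots,r-1\}^n$ and $\cB=\{u\in V\mid u_1\geq\cdots\geq u_n\}$.
\item The symmetric group $\Sn$ permutes the coordinates of $V$ and of $C^n$. It
acts on $H^*(C^n)$ by $\sigma(a)=(\sigma^{-1})^*a$. The stabilizer of $u$ is
$\St(u)$, and $\tau_{ij}$ is the transposition of $i$ and $j$.
\item $\Delta_{ij}$ denotes the divisor $x_i=x_j$ in $C^n$, its inverse image
under $p$, or its class. The complement in $C^n$ of all these divisors is $U$.
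The complement of all but $\Delta_{ij}$ is $U_{ij}$.
\end{itemize}

\subsection{Filt scheme}\label{ss:filt}

We put $X=\Filt(E,n)$ and $Q=\Quot(E,n)$. Let $\cK_i$ be the universal
subsheaves. The scheme $\Filt(E,i)$ is the bundle of one-dimensional quotients of
$\cK_{i-1}$ over $\Filt(E,i-1)\times C$, with tautological quotient $\cL_i$. Thus
$X$ is smooth, projective and irreducible of dimension $rn$, and
\begin{equation}\label{eq:basis}
 H^*(X)=\bigoplus_{v\in V}H^*(C^n)\,\omega^v .
\end{equation}
The scheme $Q$ is also smooth and projective of dimension $rn$, because
$\operatorname{Ext}^1(K,E/K)=0$.

A sheaf of finite length is the direct sum of its parts at the different points,
and this holds in families with disjoint supports. Put $X^\circ=p^{-1}(U)$ and
$\PP(E)=\Filt(E,1)$. We obtain
\begin{equation}\label{eq:factor}
 X^\circ\simeq\PP(E)^n\big|_U,\qquad
 p^{-1}(U_{ij})\simeq\Bigl(\Filt(E,2)\times\prod_{k\neq i,j}\PP(E)\Bigr)\Big|_{U_{ij}}
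 \quad(i<j),
\end{equation}
compatibly with the $\cL_k$. In particular, on $X^\circ$ we have the tautological
surjections $\psi_k:p_k^*E\to\cL_k$. The set $X^\circ$ is the inverse image of
the open set of $Q$ where $E/K$ is supported at $n$ distinct points. There $\Psi$
is the \'etale $\Sn$-covering given by ordering the points.

\subsection{Torus action and the strata}\label{ss:strata}

We recall the theorem which is needed to define the classes $\xi$
(\cite{BB,CS}; see also \cite{Br}).
\begin{quote}
Let $\mathbb C^*$ act on a smooth projective variety $Y$. For a component $W$ of
the fixed locus, let $Y_W$ be the set of points $y$ with $\lim_{t\to0}ty\in W$.
Then $Y_W$ is locally closed, and the limit map $Y_W\to W$ is a bundle of affine
spaces. The closures of the graphs of these maps, used as correspondences, give
an isomorphism $\bigoplus_W H^{*-2\operatorname{codim}Y_W}(W)\simeq H^*(Y)$.
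\end{quote}

Unless stated otherwise, $E=\bigoplus_{\alpha=0}^{r-1}L_\alpha$. The torus
$T=(\mathbb C^*)^r$ scales the summands. We apply the theorem to the subgroup
which scales $L_\alpha$ by $t^{-\alpha}$. Put
$E_\alpha=L_0\oplus\cdots\oplus L_\alpha$. The limit of a subsheaf $K$ is
$\bigoplus_\alpha\gr_\alpha K$, where
$\gr_\alpha K=(K\cap E_\alpha)/(K\cap E_{\alpha-1})\subset L_\alpha$.

The \emph{type} $v\in V$ of a chain is defined as follows: $v_i$ is the least
$\alpha$ such that $K_{i-1}\cap E_\alpha\not\subset K_i$. Then
\begin{equation}\label{eq:gr}
 \gr_\alpha K_m=L_\alpha\Bigl(-\sum_{i\leq m,\ v_i=\alpha}x_i\Bigr).
\end{equation}
So the strata of $X$ are the sets $X_v$ of chains of type $v$, and the limit map
is $p:X_v\to C^n$. They are $T$-stable, and compatible with the products
\eqref{eq:factor}. Let $Z_v$ be the closure of $X_v$, and put $\xi(v)=[Z_v]$. The
correspondence of $X_v$ is $a\mapsto a\,\xi(v)$. We put $\xi(v)=0$ if some
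$v_i\geq r$.

By \eqref{eq:gr}, the strata $Q_u$ of $Q$ are indexed by $u\in\cB$, and
$\Psi^{-1}(Q_u)=\coprod_{v\in\Sn u}X_v$. The fixed component is the product of
symmetric powers $W_u=C^n/\St(u)$. We write $\xi^Q(u;a)$ for the image of
$a\in H^*(W_u)=H^*(C^n)^{\St(u)}$ under the correspondence. The filtrations are
\[
 F_hH^*(X)=\bigoplus_{|v|\leq h}H^*(C^n)\,\xi(v),\qquad
 F_hH^*(Q)=\bigoplus_{|u|\leq h}\xi^Q\bigl(u;H^*(W_u)\bigr).
\]

\begin{lem}\label{lem:strata}\mbox{}
\begin{enumerate}
\item In $X^\circ$, the variety $Z_v$ is defined by $\psi_i|_{L_\alpha}=0$ for
all $i$ and all $\alpha<v_i$. The codimensions of $X_v$ and $Q_u$ are $|v|$ and
$|u|$. The scheme $X_v\cap\Delta_{ij}$ is smooth and irreducible, of codimension
$|v|+1$ in $X$.
\item If $X_w$ meets $Z_v$, or more generally $\Psi^{-1}(\overline{Q_u})$ with
$v\in\Sn u$, then $|w|\geq|v|$. Equality holds only if $w$ is a permutation of
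$v$.
\end{enumerate}
\end{lem}

\begin{proof}
On $X^\circ$, the number $v_i$ is the least $\alpha$ with
$\psi_i|_{L_\alpha}\neq0$. The first claim follows, because $X_v\to C^n$ is a
bundle of affine spaces and $\Psi$ is \'etale on $X^\circ$.

By \eqref{eq:gr}, the length of $E/(K_n+E_\alpha)$ on $X_v$ is
$\#\{i\mid v_i>\alpha\}$. These lengths are upper semicontinuous functions on
$Q$. Their sum over $\alpha\geq0$ is $|v|$, and they determine $v$ up to
permutation. This gives the second claim.
\end{proof}

\section{Some products in $H^*(\Filt(E,n))$}

\subsection{Two lemmas}

Let $D_{ij}(w)$ be the closure of $X_w\cap\Delta_{ij}$. On $Z_v\cap X^\circ$,
consider
\[
 s_m=\psi_m|_{L_{v_m}}\qquad(1\leq m\leq n).
\]
It is a $T$-invariant rational section of $\cL_m\otimes p_m^*L_{v_m}^{-1}$ on
$Z_v$. By Lemma \ref{lem:strata}, its divisor in $X^\circ$ is $Z_{v+e_m}$, which
is empty if $v_m=r-1$. It remains to find its zeros and poles over the diagonals.

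\begin{lem}\label{lem:boundary}
A prime divisor $D$ of $Z_v$ contained in $\Delta_{ij}$ is $D_{ij}(v)$ or
$D_{ij}(\tau_{ij}v)$.
\end{lem}

\begin{proof}
The generic point of $D$ lies in some $X_w\cap\Delta_{ij}$. Comparing
codimensions gives $|w|\leq|v|$. By Lemma \ref{lem:strata}, we get $|w|=|v|$ and
$D=D_{ij}(w)$. So the generic point of $D$ lies over $U_{ij}$, and we can apply
Lemma \ref{lem:strata}(2) to each factor of \eqref{eq:factor}. We find
$w_i+w_j\geq v_i+v_j$, and $w_k\geq v_k$ for $k\neq i,j$. All of these must be
equalities. Hence $(w_i,w_j)$ is a permutation of $(v_i,v_j)$.
\end{proof}

\begin{lem}\label{lem:two}
Let $n=2$ and $v=(a,b)$.
\begin{enumerate}
\item Along $D_{12}(a,b)$, the orders of $(s_1,s_2)$ are $(0,-1)$ if $a=b$, and
$(0,0)$ otherwise.
\item If $a>b$, then $D_{12}(b,a)\not\subset Z_v$.
\item If $a<b$, then $D_{12}(b,a)\subset Z_v$, and the orders of $(s_1,s_2)$
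along it are $(1,-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of $C$, take a coordinate $z$ and frames $f_\alpha$ of $L_\alpha$.
Put $\delta=z(x_2)-z(x_1)$. The sheaf $K_1$ is the kernel of a covector
$\phi=(\phi_\alpha)$ at $x_1$. Where $\phi_c=1$, it has the frame
\[
 g_c=(z-z(x_1))f_c,\qquad g_\alpha=f_\alpha-\phi_\alpha f_c\quad(\alpha\neq c).
\]
Then $K_2\subset K_1$ is the kernel of a covector at $x_2$, with components
$\chi_\alpha$ in this frame. The normalization $\phi_c=\chi_d=1$ gives a chart of
$X$, in which $\cL_1$ and $\cL_2$ are trivialized. If $\phi_\alpha=0$ for all
$\alpha<c$, then $g_0,\dots,g_\beta$ is a frame of $K_1\cap E_\beta$ for every
$\beta$. So in this chart $X_{(c,d)}$ is given by $\phi_\alpha=0$ $(\alpha<c)$
and $\chi_\alpha=0$ $(\alpha<d)$. For $\delta\neq0$, we have $\psi_1=\phi$ and
\[
 \psi_2(f_c)=\chi_c/\delta,\qquad
 \psi_2(f_\alpha)=\chi_\alpha+\phi_\alpha\chi_c/\delta\quad(\alpha\neq c).
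\]
The sections are $s_1=\phi_a$ and $s_2=\psi_2(f_b)$.

(1) Take $(c,d)=(a,b)$. Then $s_1=1$. If $a=b$, then $s_2=1/\delta$. Otherwise
$s_2=1+\phi_b\chi_a/\delta=1$, since $\phi_b=0$ on $X_v$ if $b<a$, and
$\chi_a=0$ on $X_v$ if $a<b$.

(2) The component $\phi_b$ vanishes on $Z_v$, but nowhere on $X_{(b,a)}$.

(3) Take $(c,d)=(b,a)$, so that $s_2=\chi_b/\delta$. For $\delta\neq0$, the
equations of $Z_v$ are $\phi_\alpha=0$ $(\alpha<a)$ and
$\chi_\alpha+\phi_\alpha s_2=0$ $(\alpha<b)$. The second equation for $\alpha=a$
reads $s_1s_2=-1$. Hence the system is equivalent to
\[
 \phi_\alpha=\chi_\alpha=0\quad(\alpha<a),\qquad
 \phi_\alpha=\phi_a\chi_\alpha\quad(a<\alpha<b),\qquad
 \delta=-\phi_a\chi_b .
\]
These equations define a graph, on which $\delta\neq0$ is dense. So they define
$Z_v$ in the whole chart. The function $s_1=\phi_a$ is one of the free
coordinates on the graph, and its zero set is $X_{(b,a)}\cap\{\delta=0\}$.
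Finally, $s_2=-1/s_1$.
\end{proof}

\subsection{Calculation}

In this subsection $\xi(v)$ and $\omega_m$ are $T$-equivariant classes, and
$t_\alpha$ is the weight of $T$ on $L_\alpha$. Statement (A) is the case $m=n$ of
the next theorem. The non-equivariant formula is obtained by setting
$t_\alpha=0$.

\begin{thm}\label{thm:product}
For $v\in V$ and $1\leq m\leq n$, we have in $H^*_T(X)$
\begin{multline}\label{eq:product}
 \bigl(\omega_m-p_m^*c_1(L_{v_m})-t_{v_m}\bigr)\,\xi(v)\\
 =\xi(v+e_m)-\sum_{\substack{k<m\\ v_k\leq v_m}}\Delta_{km}\,\xi(\tau_{km}v)
 +\sum_{\substack{k>m\\ v_k>v_m}}\Delta_{mk}\,\xi(\tau_{mk}v).
\end{multline}
\end{thm}

\begin{proof}
The left side is the class of the divisor of $s_m$ on $Z_v$, since $s_m$ is
invariant. By Lemma \ref{lem:boundary}, each component of this divisor outside
$X^\circ$ is some $D_{ij}(v)$ or $D_{ij}(\tau_{ij}v)$. Its multiplicity can be
computed over $U_{ij}$, by \eqref{eq:factor}. If $m\neq i,j$, then $s_m$ comes
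from the $m$-th factor $\PP(E)$, and the multiplicity is zero. Otherwise
Lemma \ref{lem:two} gives it. Thus we have an equality of cycles
\[
 \operatorname{div}(s_m)=Z_{v+e_m}
 -\sum_{\substack{k<m\\ v_k\leq v_m}}D_{km}(\tau_{km}v)
 +\sum_{\substack{k>m\\ v_k>v_m}}D_{mk}(\tau_{mk}v).
\]
Each term in the two sums has the form $D_{ij}(w)$ with $i<j$ and $w_i\geq w_j$.
By Lemma \ref{lem:boundary} and Lemma \ref{lem:two}(2), it is the only component
of $Z_w\cap\Delta_{ij}$. Its multiplicity there is one, as $X_w\cap\Delta_{ij}$
is smooth. So its class is $\Delta_{ij}\,\xi(w)$.
\end{proof}

\begin{rem}
Starting from $\xi(0)=1$, the formula expresses every $\xi(v)$ in the $\omega_i$,
by induction on $|v|$. For $m<n$ it differs from the formula printed in
\cite[Theorem 3.2]{M}, which has only the term $k=n$ of the last sum. The other
terms are needed, as the case $v=(0,1,1)$, $m=1$ shows.
\end{rem}

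\subsection{The associated graded ring}

We return to ordinary cohomology. The next proof does not use
Theorem \ref{thm:product}.

\begin{prop}\label{prop:gr}
We have $F_hH^*(X)=H^*(C^n)\cdot H^{\leq2h}(X)$, and hence
$F_h\cdot F_k\subset F_{h+k}$. Moreover
\[
 \Gr H^*(X)=H^*(C^n)[\omega_1,\dots,\omega_n]/(\omega_1^r,\dots,\omega_n^r),
\]
and $\xi(v)\equiv\omega^v$ modulo $F_{|v|-1}$.
\end{prop}

\begin{proof}
The $\xi(v)$ form a basis of $H^*(X)$ over $H^*(C^n)$, and $\xi(v)$ has degree
$2|v|$. A class of degree at most $2h$ can involve only basis elements with
$|v|\leq h$. This proves the first claim. By \eqref{eq:basis} and the same
reasoning, $F_h=\bigoplus_{v\in V,\,|v|\leq h}H^*(C^n)\,\omega^v$.

Write a class of degree $2h$ as $\sum_{v\in V} a_v\omega^v$. The $a_v$ with
$|v|=h$ are constants, and those with $|v|<h$ have positive degree. So the class
modulo $F_{h-1}$ is determined by its restriction to a fibre $(\PP^{r-1})^n$ of
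$p$ over $U$. On this fibre $\omega_i^r=0$. By Lemma \ref{lem:strata}, $Z_v$
meets it transversally in a product of linear subspaces of codimensions $v_i$,
whose class is $\omega^v$. The remaining claims follow.
\end{proof}

\section{The structure of the cohomology ring of quot schemes}

\subsection{Rough structure}

\begin{prop}\label{prop:pull}
For $u\in\cB$ and $a\in H^*(C^n)^{\St(u)}$, we have
\[
 \Psi^*\xi^Q(u;a)=\sum_{\sigma\in\Sn/\St(u)}\sigma(a)\,\xi(\sigma u).
\]
\end{prop}

\begin{proof}
Let $\Gamma\subset W_u\times Q$ be the closure of the graph of $Q_u\to W_u$. It
has dimension $d=rn-|u|$. The left side is the image of $a$ under the
correspondence $(1\times\Psi)^*[\Gamma]$. This is a class of $d$-cycles on
$\Gamma'=(1\times\Psi)^{-1}(\Gamma)$; see \cite[\S8.1]{Fu}.

The two components of a point of $\Gamma$ have the same support in $C^n/\Sn$, and
$W_u\to C^n/\Sn$ is finite. So the projection
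$\Gamma'\to\Psi^{-1}(\overline{Q_u})$ has finite fibres. By
Lemma \ref{lem:strata}, the complement of $X^\circ$ in
$\Psi^{-1}(\overline{Q_u})$ is covered by the sets $X_w\cap\Delta_{ij}$ with
$|w|\geq|u|$, which have dimension less than $d$. Hence the cycle can be computed
over $X^\circ$.

There $\Psi$ is \'etale and $\Psi^{-1}(Q_u)=\coprod X_{\sigma u}$. So the cycle
is the sum, over $\sigma\in\Sn/\St(u)$, of the graphs of the maps
\[
 Z_{\sigma u}\xrightarrow{\ \sigma^{-1}\circ p\ }C^n\longrightarrow W_u ,
\]
each with multiplicity one. Such a graph sends $a$ to $\sigma(a)\,\xi(\sigma u)$.
\end{proof}

We now obtain (B). Here $\Sn$ permutes the factors of $C^n$ and the $\omega_i$
simultaneously.

\begin{thm}\label{thm:gr}
The map $\Psi^*$ is injective, and $F_hH^*(Q)$ is the inverse image of
$F_hH^*(X)$. The filtration on $H^*(Q)$ is multiplicative, and $\Psi^*$ induces a
ring isomorphism
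\[
 \Gr H^*(Q)\simeq
 \Bigl(H^*(C^n)[\omega_1,\dots,\omega_n]/(\omega_1^r,\dots,\omega_n^r)\Bigr)^{\Sn},
 \qquad
 \xi^Q(u;a)\longmapsto\sum_{\sigma\in\Sn/\St(u)}\sigma(a\,\omega^u).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:pull}, the coefficient of $\xi(v)$ in
$\Psi^*\sum_u\xi^Q(u;a_u)$ is $\sigma(a_u)$, where $v=\sigma u$. This gives the
first sentence. Multiplicativity and the formula for the leading term then follow
from Proposition \ref{prop:gr}. Every invariant is uniquely a sum of such orbit
sums, with one term for each $u\in\cB$.
\end{proof}

\subsection{Symmetricity}

Put $A=H^*(C)[\omega]$ and $R=A^{\otimes n}=H^*(C^n)[\omega_1,\dots,\omega_n]$,
where the $\omega_i$ are now free variables of degree $2$. For $b\in A$, let
$b^{(i)}\in R$ be its copy in the $i$-th factor. Let $\ev:R\to H^*(X)$ be the
evaluation map. By \eqref{eq:basis}, it is bijective on the $\Sn$-stable subspace
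$R_{<r}=\bigoplus_{v\in V}H^*(C^n)\,\omega^v$.

Given line bundles $L_0,L_1,\dots$, let $X^r$ and $Q^r$ be the schemes for
$L_0\oplus\cdots\oplus L_{r-1}$. They embed in $X^{r+1}$ and $Q^{r+1}$ by
$K\mapsto K\oplus L_r$, compatibly with $\Psi$, $p$ and the $\cL_i$. Let
$X^\infty$ and $Q^\infty$ be the unions. For trivial $L_\alpha$, the space
$Q^\infty$ is $\Quot(\infty,n)$, so the next theorem contains (C). Its proof uses
neither Section 3 nor Theorem \ref{thm:gr}.

\begin{thm}\label{thm:sym}
For any vector bundle $E$ of rank $r$, the map $\Psi^*$ is injective, and
\[
 \Psi^*H^*(Q)=\ev\bigl(R^{\Sn}\bigr)=\ev\bigl(R_{<r}^{\Sn}\bigr).
\]
In the limit, $H^*(X^\infty)=R$, and $\Psi^*$ identifies $H^*(Q^\infty)$ with
$R^{\Sn}$.
\end{thm}

\begin{proof}
For homogeneous $b_j\in A$, put
$P(b_1,\dots,b_k)=\sum b_1^{(i_1)}\cdots b_k^{(i_k)}$, summed over distinct
indices. These elements span $R^{\Sn}$, and
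\begin{equation}\label{eq:power}
 P(b_1,\dots,b_k)=P(b_1,\dots,b_{k-1})P(b_k)
 -\sum_{j<k}\pm P(b_1,\dots,b_jb_k,\dots,b_{k-1}).
\end{equation}
So the power sums $P(b)$ generate $R^{\Sn}$.

Let $\cF$ be the universal quotient on $Q\times C$, and let $\pi$ denote the
projection along $C$. The pull back of $\cF$ to $X\times C$ has a filtration with
quotients $\cL_i\otimes\cO_{\Gamma_i}$, where $\Gamma_i$ is the graph of $p_i$.
Since $\Gamma_i^2=\Gamma_i\cdot c_1(T_C)$, we have
$\ch(\cO_{\Gamma_i})\td(C)=\Gamma_i$. Thus, for $a\in H^*(C)$,
\begin{equation}\label{eq:ch}
 \Psi^*\pi_*\bigl(\ch(\cF)\td(C)\,a\bigr)=\sum_{i=1}^n e^{\omega_i}\,p_i^*a
 =\sum_{k\geq0}\frac{1}{k!}\ev P(a\omega^k).
\end{equation}
Taking homogeneous components, we obtain
\begin{equation}\label{eq:chain}
 \ev\bigl(R_{<r}^{\Sn}\bigr)\subset\ev\bigl(R^{\Sn}\bigr)\subset\Psi^*H^*(Q).
\end{equation}
The first space has dimension $\sum_{u\in\cB}\dim H^*(C^n)^{\St(u)}$. If $E$ is a
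sum of line bundles, this equals $\dim H^*(Q)$ by Subsection \ref{ss:strata}. The
same holds for any $E$. Indeed, $E$ is an iterated extension of line bundles, so
it degenerates to their sum over $\mathbb A^1$, and the relative quot scheme is
smooth and projective over $\mathbb A^1$. Hence both inclusions in
\eqref{eq:chain} are equalities, and $\Psi^*$ is injective.

Finally, $R_{<r}=R$ in degrees less than $2r$. So the cohomology of $X^r$ and
$Q^r$ stabilizes in each degree, to $R$ and $R^{\Sn}$.
\end{proof}

\subsection{Generators and relations}

We first pass the classes $\xi$ to the limit. Let $r<r'$. If $v\in V$, the class
$\xi(v)$ of $X^{r'}$ restricts to the class $\xi(v)$ of $X^r$, because both are
computed by the recursion \eqref{eq:product}. If some $v_i\geq r$, it restricts
to zero, because $E/(K_n+E_{r-1})$ is nonzero on $Z_v$ and zero on $X^r$. By
Proposition \ref{prop:pull}, the same holds for the $\xi^Q(u;a)$.

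Thus $\xi^Q(u;a)\in H^*(Q^\infty)=R^{\Sn}$ is defined for every weakly decreasing
$u\in\mathbb Z_{\geq0}^n$. Its part of highest degree in the $\omega_i$, which we
call the leading term, is the orbit sum of $a\,\omega^u$.

\begin{cor}\label{cor:gen}\mbox{}
\begin{enumerate}
\item For any vector bundle $E$, the K\"unneth components of
$c_1(\cF),\dots,c_{n+1}(\cF)$ generate $H^*(Q)$.
\item Each of the following families, with $1\leq l\leq n$, generates
$H^*(Q^\infty)$ over $H^*(C^n)^{\Sn}$:
\[
 \xi^Q(le_1;p_1^*a)\quad\bigl(a\in H^*(C)\bigr);\qquad
 \xi^Q(e_1+\cdots+e_l;a)\quad\bigl(a\in H^*(C^l)^{\mathfrak S_l}\bigr).
\]
\item $H^*(Q^r)=H^*(Q^\infty)/J$, where $J$ is spanned by the $\xi^Q(u;a)$ with
$u_1\geq r$. As an ideal, $J$ is generated by those with $u_1=r$.
\end{enumerate}
\end{cor}

\begin{proof}
For $b\in A$ and a formal variable $y$, we have
\begin{equation}\label{eq:newton}
 \sum_i b^{(i)}\prod_{j\neq i}(1+y\omega_j)
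 =\prod_j(1+y\omega_j)\cdot\sum_{k\geq0}(-y)^kP(b\omega^k).
\end{equation}
The left side has degree less than $n$ in $y$, and the coefficients of
$\prod_j(1+y\omega_j)$ are polynomials in $P(\omega),\dots,P(\omega^n)$. Hence
the $P(a\omega^k)$ with $a\in H^*(C)$ and $k\leq n$ already generate $R^{\Sn}$.
Now (1) follows from \eqref{eq:ch}.

For (2), it suffices that the leading terms generate. Those of the first family
are the $P(a\omega^l)$. Those of the second include the nonconstant coefficients
of $\prod_j(1+y\omega_j)$, and the coefficients of the left side of
\eqref{eq:newton} for $b=a\omega$. So they generate every $P(a\omega^k)$ with
$k\geq1$.

The first sentence of (3) follows from the restrictions computed above. Let
$J'\subset J$ be the ideal generated by the classes with $u_1=r$. The ideal of
its leading terms contains the coefficients of the left side of
\eqref{eq:newton} for $b=a\omega^r$. So it contains $P(b)$ for every
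$b\in\omega^rA$. By \eqref{eq:power}, it contains every $P(b_1,\dots,b_k)$ with
$b_1\in\omega^rA$. These span the leading terms of $J$, and so $J'=J$.
\end{proof}

\subsection{General case}\label{ss:general}

Divide $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_h$, of sizes
$\boldsymbol l=(l_1,\dots,l_h)$. The filt scheme $Q=\Filt(E,\boldsymbol l)$
retains $K_i$ only when $i$ is the right end of an interval. Let $\mathcal G_j$
be the successive quotients of its universal chain, and let $G\subset\Sn$ be the
subgroup preserving each interval.

\begin{thm}
Proposition \ref{prop:pull} and Theorems \ref{thm:gr} and \ref{thm:sym} hold for
$\Filt(E,\boldsymbol l)$, with $G$ in place of $\Sn$. The K\"unneth components of
the $c_i(\mathcal G_j)$ with $i\leq l_j+1$ generate its cohomology ring.
\end{thm}

\begin{proof}
Let $\cB$ now consist of the $u\in V$ which are weakly decreasing on each
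interval, and take stabilizers in $G$. The scheme $Q$ is a tower of relative quot
schemes, so it is smooth and projective, also in a family of bundles $E$. The
forgetful map $\Psi:X\to Q$ is an \'etale $G$-covering on $X^\circ$. By
\eqref{eq:gr}, the fixed components are the $C^n/\St(u)$ with $u\in\cB$, and
$\Psi^{-1}(Q_u)=\coprod_{v\in Gu}X_v$. Apart from \eqref{eq:ch}, these are the
only properties of $Q$ used in the proofs.

The ring $R^G$ is the tensor product of the invariant rings of the intervals.
Formula \eqref{eq:ch} holds with $\mathcal G_j$ in place of $\cF$ and with the
sum taken over $i\in I_j$. It remains to apply \eqref{eq:power} and
\eqref{eq:newton} to each interval.
\end{proof}

\end{document}
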